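\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\Fi}{\mathrm{Fil}}
\newcommand{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Laffaille's theorem by monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornut proved that a filtered $G$-isocrystal is weakly admissible
exactly when the composite of its Frobenius and its filtration fixes
a point of the Bruhat-Tits building. We give a short proof. A decreasing
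sequence of norms settles the linear case, and two nearest point
projections give the general one. We then deduce Mazur's inequality
and its converse for all reductive groups, ramified or not.
\end{abstract}
\maketitle

\section{Introduction}

Weak admissibility is a list of inequalities, one for each subobject
of a filtered isocrystal. Laffaille \cite[3.2]{Laf80} showed that a
single strongly divisible lattice certifies all of them, and that such
a certificate always exists. Cornut \cite[Theorem 7]{Co15} extended
this to real filtrations and reductive groups $G$, with points of the
Bruhat-Tits building in place of lattices. His proof rests on a fixed
point theorem for Euclidean buildings \cite{Co13}, itself modelled on
Laffaille's argument. The hypothesis of that theorem is supplied, over
an algebraically closed residue field, by the study of the minimal set
of Frobenius in \cite{CoNi16}, and a descent argument handles the
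other residue fields. We give a proof which needs none of these three
steps. It does not assume Laffaille's theorem or the tensor product
theorem of Faltings and Totaro \cite{Fa95,To96} either.

The idea is best seen in the classical case, where the whole proof
takes one paragraph. Let $(V,\varphi,\F)$ be a weakly admissible
$\Z$-filtered isocrystal over $K=W(k)[\frac{1}{p}]$, and write $t_{H}$
and $t_{N}$ for Hodge and Newton degrees. For a $W(k)$-submodule $L$
of $V$, put
\[
\alpha L=\sum_{i\in\Z}p^{-i}(\varphi L\cap\F^{i}).
\]
We want a lattice fixed by $\alpha$. Start from any lattice $L_{0}$
and, instead of following its orbit, form the \emph{increasing} sequence
\[
L_{n+1}=L_{0}+\alpha L_{n}.
\]
Its union $L$ satisfies $\alpha L=\bigcup\alpha L_{n}\subset L$. The
largest $K$-subspace $U$ of $L$ is therefore $\varphi$-stable, and
$L/U$ is a lattice in $V/U$ because $K$ is complete. Its sublattice
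$\alpha L/U=\alpha(L/U)$ has colength $t_{N}(V/U)-t_{H}(V/U)\leq0$, so
$\alpha L=L$. Since $L_{0}$ is finitely generated, it lies in some
$\alpha L_{n}$. Then $L_{n}\subset L_{n+1}=\alpha L_{n}$, and this is
an equality because $t_{H}(V)=t_{N}(V)$.

For real filtrations we use norms, and an induction on the dimension
replaces finite generation. This is done in section~\ref{sec:Norms}.
In section~\ref{sec:G}, we embed the affine and vectorial buildings of
$G$ in those of a faithful representation. Projecting onto the first
preserves fixed points, and projecting onto the second preserves
destabilizing filtrations. This gives all the equivalences of Cornut's
theorem (Theorem~\ref{thm:Main}). Section~\ref{sec:Mazur} contains the
application to Mazur's inequality (Theorem~\ref{thm:Mazur}), which was
proved for unramified groups in \cite[Theorem 10]{Co15}.

\begin{rem}
Iterating $\alpha$, and passing to extensions by rescaling, are ideas
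which go back to Laffaille. Adding $L_{0}$ at each step is the usual
way to reach an extremal fixed point of an order preserving map; we
have not seen it applied to this problem. The projection of filtrations
is Kempf's construction as used by Totaro \cite{To96}, in the metric
form given to it in \cite[\S5]{Co15}. The embedding of
Lemma~\ref{lem:Embed} is a variant of Landvogt's \cite{La00}, see also
\cite{Co14}. We include its construction because we need equivariance
under Frobenius for an arbitrary perfect residue field.
\end{rem}

Throughout, $k$ is a perfect field of characteristic $p$, $\sigma$ is
the Frobenius of $K=W(k)[\frac{1}{p}]$, and $|p|=p^{-1}$. Vector spaces
are finite dimensional and reductive groups are connected. Filtrations
are decreasing and indexed by $\R$. For a subgroup $\Gamma$ of $\R$, a
$\Gamma$-filtration is one whose jumps lie in $\Gamma$, so our results
cover $\Gamma$-filtered isocrystals for every $\Gamma$. We fix a
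subgroup $\Delta\neq0$ of $\R$. The background we need is recalled as
we go; it can be found in \cite[\S\S1--3]{BoEr21} for norms, in
\cite{BrTi72,Ti79,Co14} for buildings, and in \cite{BrHa99} for
CAT(0)-spaces.

\section{Norms on Filtered Isocrystals\label{sec:Norms}}

After fixing notation for filtered isocrystals (\ref{sub:Iso}) and
norms (\ref{sub:Norms}--\ref{sub:Alpha}), we prove the linear case of
the theorem (Proposition~\ref{prop:Linear}).

\subsection{~\label{sub:Iso}}

The degree of a filtration is the sum of its jumps, with multiplicities.
Two filtrations $\F$ and $\Xi$ on a $K$-vector space $V$ have a common
adapted basis, and $\langle\F,\Xi\rangle$ denotes the scalar product of
their vectors of weights in that basis. If $\Xi$ has jumps
$\xi_{1}<\cdots<\xi_{n}$ and steps $W_{i}=\Xi^{\xi_{i}}$, summation by
parts gives
\begin{equation}
\langle\F,\Xi\rangle=\xi_{1}\deg(\F)+\sum_{i\geq2}(\xi_{i}-\xi_{i-1})\deg(\F|W_{i}).\label{eq:Abel}
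\end{equation}

A filtered isocrystal $(V,\varphi,\F)$ consists of a $\sigma$-linear
bijection $\varphi$ of $V$ and a filtration $\F=\F_{H}$ on $V$. The
slope graduation and its opposite define the Newton filtrations $\F_{N}$
and $\F_{N}^{\iota}$. For a $\varphi$-stable subspace $W$, put
$t_{H}(W)=\deg(\F|W)$ and let $t_{N}(W)$ be the valuation of the
determinant of $\varphi|W$ in any basis, so that
$t_{N}(W)=\deg(\F_{N}|W)=-\deg(\F_{N}^{\iota}|W)$. Set
$\delta=t_{H}-t_{N}$. With the image filtration on $V/W$, we have
$\delta(V)=\delta(W)+\delta(V/W)$. One calls $V$ \emph{weakly admissible}
if $\delta(V)=0$ and $\delta(W)\leq0$ for all $\varphi$-stable $W$.

For a $\varphi$-stable filtration $\Xi$, put
$D(\Xi)=\langle\F_{H},\Xi\rangle-\langle\F_{N},\Xi\rangle$. By
(\ref{eq:Abel}),
\begin{equation}
D(\Xi)=\langle\F_{H},\Xi\rangle+\langle\F_{N}^{\iota},\Xi\rangle
=\xi_{1}\delta(V)+\sum_{i\geq2}(\xi_{i}-\xi_{i-1})\delta(W_{i}).\label{eq:D}
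\end{equation}

\subsection{~\label{sub:Norms}}

Norms and seminorms are ultrametric, and are ordered pointwise. Since
$K$ is complete and discretely valued, two norms on $V$ have a common
orthogonal basis, and a norm has an orthogonal basis adapted to any
given filtration. Every seminorm is bounded by a multiple of any given
norm. For norms $N$ and $N'$ with common orthogonal basis $(e_{i})$, put
\[
d(N,N')^{2}=\sum_{i}\left(\log_{p}N(e_{i})-\log_{p}N'(e_{i})\right)^{2}.
\]
This defines a distance. Having fixed a generator $\omega$ of $\det V$,
let $\vol(N)=\prod N(e_{i})$ for any $N$-orthogonal basis with exterior
product $\omega$; the choice of basis does not matter. A common
orthogonal basis shows that
\begin{equation}
N\leq N'\quad\text{and}\quad\vol(N')\leq\vol(N)\quad\Longrightarrow\quad N=N'.\label{eq:Rigid}
\end{equation}
We write $N\wedge N'$ for the supremum of the seminorms below both $N$
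and $N'$. It is a norm, since small multiples of $N$ are among them.
The direct sum of two seminorms is
$(N_{1}\oplus N_{2})(v_{1},v_{2})=\max(N_{1}(v_{1}),N_{2}(v_{2}))$.

\subsection{~\label{sub:Alpha}}

For a seminorm $N$ on a filtered isocrystal $(V,\varphi,\F)$, define
seminorms
\[
(N+\F)(v)=\inf\Big\{\max_{\gamma}p^{-\gamma}N(v_{\gamma}):\ v=\sum_{\gamma}v_{\gamma},\ v_{\gamma}\in\F^{\gamma}\Big\},
\]
\[
\varphi N=N\circ\varphi^{-1}\qquad\text{and}\qquad\alpha N=\varphi N+\F,
\]
where the sums are finite. The operator $\alpha$ preserves the order.
It commutes with multiplication by positive constants and, being given
by an infimum, with pointwise limits of decreasing sequences. It is also
clear from the formula that
\begin{equation}
(N_{1}\oplus N_{2})+(\F_{1}\oplus\F_{2})=(N_{1}+\F_{1})\oplus(N_{2}+\F_{2}).\label{eq:Sum}
\end{equation}
This has two consequences. First, if $N$ is a norm, adding $\F$ keeps
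an adapted orthogonal basis orthogonal, and multiplies the norm of a
basis vector of weight $\gamma$ by $p^{-\gamma}$. As
$\vol(\varphi N)=p^{t_{N}(V)}\vol(N)$, we find that $\alpha N$ is a norm
with
\begin{equation}
\vol(\alpha N)=p^{-\delta(V)}\vol(N).\label{eq:Vol}
\end{equation}
Second, if $N$ has kernel $U$, then $N+\F$ also has kernel $U$ and can
be computed on $V/U$. Indeed, any subspace $U$ has a complement $U'$
with $\F=\F|U\oplus\F|U'$, and then $N=0\oplus N|U'$.

\begin{prop}
\label{prop:Linear}For a filtered isocrystal $(V,\varphi,\F)$, there is
equivalence between:
\begin{enumerate}
\item $V$ is weakly admissible.
\item $D(\Xi)\leq0$ for every $\varphi$-stable $\Delta$-filtration $\Xi$ on $V$.
\item $\alpha$ fixes a norm on $V$.
\item The orbits of $\alpha$ on the space of norms are bounded.
\end{enumerate}
\end{prop}

\begin{proof}
Formula (\ref{eq:D}) gives $(1)\Rightarrow(2)$. It gives the converse
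when applied to filtrations with jumps $\{c\}$, $\{-c\}$ or $\{0,c\}$,
where $0<c\in\Delta$. If $\alpha$ fixes a norm $N$, it preserves each of
the bounded sets $\{N':C^{-1}N\leq N'\leq CN\}$, whence
$(3)\Rightarrow(4)$. The implications $(4)\Rightarrow(1)$ and
$(1)\Rightarrow(3)$ are proved in \ref{sub:41} and \ref{sub:13}.
\end{proof}

\subsection{\texorpdfstring{$(4)\Rightarrow(1)$}{(4) implies (1)}\label{sub:41}}

Let $N$ be a norm with $C^{-1}N\leq\alpha^{n}N\leq CN$ for all $n\geq0$.
Then $\delta(V)=0$ by (\ref{eq:Vol}). If $W$ is $\varphi$-stable, the
definition of $\alpha$ gives $(\alpha N')|W\leq\alpha(N'|W)$ for every
norm $N'$, hence $C^{-1}N|W\leq\alpha^{n}(N|W)$ for all $n$. Thus
$\delta(W)\leq0$ by (\ref{eq:Vol}) for $W$.

\subsection{\texorpdfstring{$(1)\Rightarrow(3)$}{(1) implies (3)}\label{sub:13}}

We use induction on $\dim V$, and may assume $V\neq0$. Choose a norm
$N_{0}$ and set
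\[
N_{n+1}=N_{0}\wedge\alpha N_{n}.
\]
This sequence decreases, since $N_{1}\leq N_{0}$ and $\alpha$ preserves
the order. Its limit is a seminorm $N_{\infty}$ with
$N_{\infty}\leq\alpha N_{\infty}$.

\emph{The limit is not zero.} Otherwise $\alpha N_{n}\rightarrow0$
pointwise. For some $n$ we then have $\alpha N_{n}\leq N_{0}$ on an
$N_{0}$-orthogonal basis, hence on $V$. So
$\alpha N_{n}=N_{n+1}\leq N_{n}$, and $N_{n+1}=N_{n}$ by
(\ref{eq:Rigid}) and (\ref{eq:Vol}). The sequence is therefore
stationary and its limit is a norm, a contradiction.

\emph{The limit is fixed.} Let $U\neq V$ be the kernel of $N_{\infty}$.
That of $\alpha N_{\infty}$ is $\varphi U$, so $\varphi U\subset U$ and
$U$ is $\varphi$-stable. On $V/U$ we have two norms
$N_{\infty}\leq\alpha N_{\infty}$, while $\delta(V/U)=-\delta(U)\geq0$.
Now (\ref{eq:Rigid}) and (\ref{eq:Vol}) force
\[
\alpha N_{\infty}=N_{\infty}\qquad\text{and}\qquad\delta(U)=0.
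\]

\emph{The kernel can be filled in.} Since $\delta(U)=0$, $U$ is weakly
admissible, and by induction it has a fixed norm $M$. Choose a complement
$U'$ with $\F=\F|U\oplus\F|U'$, and let $\pi:V\rightarrow U$ be the
projection along $U'$. The semilinear map
$\theta=\pi\varphi^{-1}-\varphi^{-1}\pi$ vanishes on $U$, so
$M\circ\theta$ is a seminorm on $V/U$. Replacing $M$ by a small multiple,
we may assume that $M\circ\theta\leq\varphi N_{\infty}$. Consider the norm
\[
N=\max(M\circ\pi,N_{\infty})=M\oplus N_{\infty}|U'.
\]
By the ultrametric inequality,
\[
\varphi N=\max(M\circ\pi\varphi^{-1},\varphi N_{\infty})
=\max(M\circ\varphi^{-1}\pi,\varphi N_{\infty})
=\varphi M\oplus(\varphi N_{\infty})|U'.
\]
Adding $\F$ and using (\ref{eq:Sum}), we get
$\alpha N=\alpha M\oplus(\alpha N_{\infty})|U'=N$.

\section{Filtered \texorpdfstring{$G$}{G}-Isocrystals\label{sec:G}}

We recall the two buildings of $G$ (\ref{sub:Vect}--\ref{sub:Aff}),
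map the affine one to spaces of norms (\ref{sub:Embed}), and deduce
Theorem~\ref{thm:Main} from Proposition~\ref{prop:Linear}.

\subsection{~\label{sub:Vect}}

Let $G$ be a reductive group over $\Qp$ and $\tau\in\Rep(G)$ a faithful
representation. Let $V_{K}$ be the fiber functor
$\rho\mapsto V(\rho)\otimes K$ on $\Rep(G)$, and $\bF$ the set of exact
$\otimes$-filtrations on $V_{K}$. For a maximal split torus $S$ of
$G_{K}$, an element $\lambda\in X_{\ast}(S)_{\R}$ defines
$\Fi(\lambda)\in\bF$, which gives the weight $\langle\chi,\lambda\rangle$
to the $\chi$-eigenspace of $S$. Any two elements of $\bF$ arise in this
way from one torus $S$. The map $\G\mapsto\G(\tau)$ is injective and
$G(K)\rtimes\langle\sigma\rangle$-equivariant. We put
$\langle\G_{1},\G_{2}\rangle_{\tau}=\langle\G_{1}(\tau),\G_{2}(\tau)\rangle$
and $\|\G\|_{\tau}^{2}=\langle\G,\G\rangle_{\tau}$. Then $\bF$ is a
complete CAT(0)-space for the distance given by
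\begin{equation}
d(\G_{1},\G_{2})^{2}=\|\G_{1}\|_{\tau}^{2}+\|\G_{2}\|_{\tau}^{2}-2\langle\G_{1},\G_{2}\rangle_{\tau}.\label{eq:DistF}
\end{equation}
This is the vectorial Tits building of $G_{K}$ \cite[Chapters 3 and 4]{Co14}.

\subsection{~\label{sub:Aff}}

The extended Bruhat-Tits building $X$ of $G_{K}$ has an action of
$G(K)\rtimes\langle\sigma\rangle$. It is a union of apartments $A(S)$,
which are affine spaces under $X_{\ast}(S)_{\R}$. Given $x\in X$ and
$\G\in\bF$, there is an $S$ with $x\in A(S)$ and $\G=\Fi(\lambda)$ for
some $\lambda\in X_{\ast}(S)_{\R}$, and the point $x+\G=x+\lambda$ is
independent of $S$. Every point of $X$ has the form $x+\G$. The distance
$d_{\tau}(x,x+\G)=\|\G\|_{\tau}$ makes $X$ a complete CAT(0)-space, on
which $G(K)\rtimes\langle\sigma\rangle$ acts by isometries and
$x\mapsto x+\G$ is non-expanding. For $GL(V(\rho))$ with its standard
representation, one obtains the space $X(\rho)$ of norms on $V_{K}(\rho)$,
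with the distance and operations of section~\ref{sec:Norms}. See
\cite[Chapters 5 and 6]{Co14}.

If $K'/K$ is a finite Galois extension, $X$ embeds canonically in the
building $X'$ of $G_{K'}$ \cite[2.6]{Ti79}. The embedding commutes with
$G(K)$ and with any automorphism of $K'$ extending $\sigma$. It takes
$A(S)$ into the apartment of a maximal $K'$-split torus containing
$S_{K'}$, compatibly with translations.

\subsection{~\label{sub:Embed}}

The link between $X$ and norms is the following.

\begin{lem}
\label{lem:Embed}For every $\rho\in\Rep(G)$, there is a
$G(K)\rtimes\langle\sigma\rangle$-equivariant map
$f_{\rho}:X\rightarrow X(\rho)$ with
$f_{\rho}(x+\G)=f_{\rho}(x)+\G(\rho)$ for all $x\in X$ and $\G\in\bF$.
In particular, $f_{\tau}$ is an isometric embedding.
\end{lem}

\begin{proof}
Call a $G(K)$-equivariant map $f:X\rightarrow X(\rho)$ \emph{toral} if
\begin{equation}
f(x+\lambda)(v)=\max_{\chi}p^{-\langle\chi,\lambda\rangle}f(x)(v_{\chi})\label{eq:Toral}
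\end{equation}
for all $S$, $x\in A(S)$ and $\lambda\in X_{\ast}(S)_{\R}$, where
$v=\sum v_{\chi}$ is the weight decomposition under $S$. We use the same
term over finite extensions of $K$. By (\ref{eq:Sum}), it is enough to
find a toral map commuting with $\sigma$.

Let $E/\Qp$ be a Galois extension of finite degree $m$ which splits $G$.
Put $K'=KE$ and extend $\sigma$ to $K'$, so that $\sigma^{m}$ is trivial
on $E$. Choose a Chevalley model $\mathscr{G}$ of $G_{E}$ over
$\mathcal{O}_{E}$, with split maximal torus $T$ and root homomorphisms
$u_{a}$, and let $o\in A(T)\subset X'$ be the corresponding point. Choose
a $\mathscr{G}$-stable lattice in $V(\rho)\otimes E$ and let $N_{o}$ be
the norm it defines on $V(\rho)\otimes K'$. The weight spaces of $T$ are
orthogonal for $N_{o}$. For $x=o+\lambda$ in $A(T)$, set
\[
f_{0}(x)(v)=\max_{\chi}p^{-\langle\chi,\lambda\rangle}N_{o}(v_{\chi}).
\]
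This is equivariant under the normalizer of $T$ in $G(K')$. Indeed, that
group is generated by its integral points, which fix $o$ and $N_{o}$, and
by the elements $t\in T(K')$, which translate $A(T)$ by the vector
$\chi\mapsto\log_{p}|\chi(t)|$. Next, let $U_{x}$ be the group generated
by the $u_{a}(s)$ with $|s|\leq p^{\langle a,\lambda\rangle}$. It fixes
$f_{0}(x)$, because $\rho(u_{a}(s))=\sum_{i\geq0}s^{i}e_{a,i}$, where
$e_{a,i}$ preserves the lattice and shifts weights by $ia$. By definition
\cite[7.4.1]{BrTi72}, $X'$ is the quotient of $G(K')\times A(T)$ which
identifies $(g,x)$ with $(h,nx)$ when $n$ normalizes $T$ and
$g^{-1}hn\in U_{x}$. Thus $f_{0}(gx)=gf_{0}(x)$ defines a map on $X'$,
which is toral because the maximal split tori are conjugate.

This map commutes with $\sigma^{m}$, which fixes each $x\in A(T)$ and the
norm $f_{0}(x)$. The maps $\sigma^{i}f_{0}\sigma^{-i}$ are toral, and
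(\ref{eq:Toral}) is preserved under finite maxima. Hence
$f=\max_{0\leq i<m}\sigma^{i}f_{0}\sigma^{-i}$ is toral and commutes with
$\sigma$. By the last paragraph of \ref{sub:Aff}, the same holds over $K$
for $f_{\rho}(x)=f(x)|V_{K}(\rho)$.
\end{proof}

\subsection{~}

A filtered $G$-isocrystal is a pair $(\varphi,\F)$ with $\varphi=b\sigma$,
$b\in G(K)$, and $\F=\F_{H}\in\bF$. It makes each $V_{K}(\rho)$ a filtered
isocrystal, with its operator $\alpha(\rho)$ on $X(\rho)$, and it is called
weakly admissible when all of these are. The slope graduation is compatible
with tensor products, so the Newton filtrations define elements $\F_{N}$
and $\F_{N}^{\iota}$ of $\bF$. Put
\[
\alpha(x)=\varphi(x)+\F\qquad\text{and}\qquad X_{\varphi}(\F)=\{x\in X:\alpha(x)=x\}.
\]
For $i=1,\dots,4$, let $(i_{\tau})$ be the statement that condition $(i)$
of Proposition~\ref{prop:Linear} holds for $V_{K}(\tau)$, and $(i_{\rho})$
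the statement that it holds for $V_{K}(\rho)$ for all $\rho\in\Rep(G)$.

\begin{thm}[{Cornut \cite[Theorem 7]{Co15}}]
\label{thm:Main}The eight conditions $(i_{\tau})$, $(i_{\rho})$ and the
four conditions below are all equivalent.
\begin{enumerate}
\item $(\varphi,\F)$ is weakly admissible.
\item $\langle\F_{H},\Xi\rangle_{\tau}\leq\langle\F_{N},\Xi\rangle_{\tau}$
for every $\varphi$-stable $\Delta$-filtration $\Xi\in\bF$.
\item $X_{\varphi}(\F)\neq\emptyset$.
\item The orbits of $\alpha$ in $(X,d_{\tau})$ are bounded.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:Linear}, the four conditions $(i_{\tau})$ are
equivalent, and so are the four conditions $(i_{\rho})$. The latter imply
the former, and $(1)$ is $(1_{\rho})$ by definition. Since
$f_{\rho}\circ\alpha=\alpha(\rho)\circ f_{\rho}$, we have
$(3)\Rightarrow(3_{\rho})$. Since $f_{\tau}$ is isometric, and a
non-expanding map with one bounded orbit has all its orbits bounded, we
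have $(4)\Leftrightarrow(4_{\tau})$. Clearly $(2_{\tau})\Rightarrow(2)$.
This leaves $(3_{\tau})\Rightarrow(3)$ and $(2)\Rightarrow(2_{\tau})$,
which are proved in \ref{sub:Proj1} and \ref{sub:Proj2}.
\end{proof}

Both use the following fact \cite[II.2.4]{BrHa99}. If $Y$ is a non-empty
complete convex subset of a CAT(0)-space, every point $z$ has a unique
nearest point $q(z)$ in $Y$, and $q$ is non-expanding. This applies
whenever $Y$ is an isometrically embedded complete CAT(0)-space.

\subsection{\texorpdfstring{$(3_{\tau})\Rightarrow(3)$}{(3 tau) implies (3)}\label{sub:Proj1}}

View $X$ inside $X(\tau)$ by means of $f_{\tau}$. Let $N$ be a fixed norm
and $x$ its nearest point in $X$. Then $\alpha(x)\in X$ and
\[
d(\alpha(x),N)=d(\alpha(\tau)x,\alpha(\tau)N)\leq d(x,N).
\]
Therefore $\alpha(x)=x$.

\subsection{\texorpdfstring{$(2)\Rightarrow(2_{\tau})$}{(2) implies (2 tau)}\label{sub:Proj2}}

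View $\bF$ inside the CAT(0)-space of all filtrations on $V_{K}(\tau)$. We
first check that $D\leq0$ at every $\varphi$-stable element $\Fi(\lambda)$
of $\bF$. The $\lambda'\in X_{\ast}(S)_{\R}$ which order the weights of
$S$ in $V_{K}(\tau)$ as $\lambda$ does, ties included, form an open cone
in a rational subspace. On this cone, $\Fi(\lambda')(\tau)$ has constant
steps. So $\Fi(\lambda')$ is $\varphi$-stable, and $D(\Fi(\lambda'))$ is
linear in $\lambda'$ by (\ref{eq:D}). Every rational point of the cone has
a positive multiple in $X_{\ast}(S)\otimes\Delta$, where $D\leq0$ by
$(2)$. By density, $D(\Fi(\lambda))\leq0$.

Now let $\Xi$ be any $\varphi$-stable filtration on $V_{K}(\tau)$, and
$\Xi'$ its nearest point in $\bF$. As $\varphi$ is an isometry preserving
$\bF$, it fixes $\Xi'$. For $\G\in\bF$ and $t>0$, multiplying the weights
by $t$ gives $t\G\in\bF$, so $d(\Xi',t\G)\leq d(\Xi,t\G)$. Expanding by
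(\ref{eq:DistF}) and letting $t\rightarrow\infty$, we find
$\langle\G,\Xi\rangle\leq\langle\G,\Xi'\rangle$. Add these inequalities
for $\G=\F_{H}$ and $\G=\F_{N}^{\iota}$. By (\ref{eq:D}), the result is
$D(\Xi)\leq D(\Xi')\leq0$. The proof of Theorem~\ref{thm:Main} is complete.

\section{Mazur's Inequality\label{sec:Mazur}}

Here $k$ is algebraically closed. We follow the method of generic
filtrations of Fontaine and Rapoport \cite{FoRa05}, also used in
\cite[Chapter IX]{DaOrRa10} and \cite[\S3]{Co15}. Taking genericity over a
subfield of $K$ makes the reductive model of $G$ used in \cite{Co15}
unnecessary.

\subsection{~}

By Steinberg's theorem, $G_{K}$ is quasi-split. Fix a maximal split torus
$S$, its centralizer $T$ and a Borel subgroup of $G_{K}$ containing $T$.
Let $C$ be the dominant cone in the space $X_{\ast}(T)_{\R}$ of absolute
real cocharacters, $(-,-)$ the scalar product defined by the weights of
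$\tau$, and $w_{0}$ the longest element of the Weyl group, which has a
representative in $G(K)$. The Galois group of $\Qp$ acts on the based root
datum through a finite group $\Theta$, which preserves $C$ and $(-,-)$ and
commutes with $w_{0}$.

The inertia invariants of $C$ form the cone $C_{K}=C\cap X_{\ast}(S)_{\R}$.
Each element of $\bF$ is $G(K)$-conjugate to $\Fi(\mu)$ for a unique
$\mu\in C_{K}$, its \emph{type}. The type of a $\varphi$-stable filtration
is fixed by $\sigma$, so it lies in $C^{\Theta}$. Let $\nu\in C^{\Theta}$
be the type of $\F_{N}$. For $\mu\in C_{K}$, let $\mu^{\sharp}$ be the
average of its orbit under $\sigma$, or equivalently under $\Theta$. The
dominance relation $\nu\leq\mu^{\sharp}$ means that $\mu^{\sharp}-\nu$ lies
in the cone spanned by the positive coroots, which is dual to $C$.
Averaging over $\Theta$ gives
\begin{equation}
\nu\leq\mu^{\sharp}\iff(\nu,z)\leq(\mu,z)\text{ for all }z\in C^{\Theta}.\label{eq:Dom}
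\end{equation}

\subsection{~}

Let $X_{\varphi}(\mu)$ be the set of $x\in X$ such that $(\varphi(x),x)$
has relative position $\mu$, meaning that $x=\varphi(x)+\F$ for some $\F$
of type $\mu$. Let $\mathbf{Adm}_{\varphi}(\mu)$ be the set of $\F\in\bF$
of type $\mu$ for which $(\varphi,\F)$ is weakly admissible.

\begin{thm}
\label{thm:Mazur}For every reductive group $G$ over $\Qp$ and every
$\mu\in C_{K}$,
\[
X_{\varphi}(\mu)\neq\emptyset\iff\mathbf{Adm}_{\varphi}(\mu)\neq\emptyset\iff\nu\leq\mu^{\sharp}.
\]
\end{thm}

\begin{proof}
The first equivalence follows from Theorem~\ref{thm:Main}.

Let $\F\in\mathbf{Adm}_{\varphi}(\mu)$. By density and scaling, we need
only check the inequality in (\ref{eq:Dom}) when $\chi=(-,z)$ is a character
of $T$. Then $\chi$ is dominant and $\Theta$-invariant. By restriction of
scalars, some $\rho\in\Rep(G)$ is therefore geometrically a non-zero
multiple of the irreducible representation of highest weight $\chi$. The
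largest jumps of $\F(\rho)$ and $\F_{N}(\rho)$ are $(\mu,z)$ and $(\nu,z)$.
For the isoclinic quotient $Q$ of $V_{K}(\rho)$ of largest slope, we get
\[
(\nu,z)\dim Q=t_{N}(Q)\leq t_{H}(Q)\leq(\mu,z)\dim Q.
\]

Conversely, suppose that $\nu\leq\mu^{\sharp}$. Let $s$ be a common
denominator of the slopes of $V_{K}(\tau)$. By the Dieudonn\'e-Manin
theorem, every $\varphi$-stable subspace is spanned by vectors $v$ with
$\varphi^{s}v\in p^{\Z}v$. In a basis of $V_{K}(\tau)$ made of such vectors,
all the others have coordinates in $\mathbb{Q}_{p^{s}}$. So there is a
subfield $K_{0}\subset K$, finitely generated over $\Qp$, over which all
$\varphi$-stable subspaces and all steps of $\Fi(\mu)(\tau)$ are defined.
The group $G$ is unirational \cite[18.2]{Bo91} and $K$ has infinite
transcendence degree over $\Qp$ \cite{Lam86}. Hence some $g\in G(K)$ lies
over the generic point of $G_{K_{0}}$. By semicontinuity,
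$\dim(gW\cap W')\leq\dim(hW\cap W')$ for all $h\in G(K)$ and all subspaces
$W,W'$ defined over $K_{0}$.

Put $\F=g\,\Fi(\mu)$. Let $\Xi\in\bF$ be $\varphi$-stable of type $\xi$, and
write $\Xi=h\,\Fi(w_{0}\xi)$. Summing (\ref{eq:Abel}) by parts once more
shows that, for fixed types, the scalar product of two filtrations increases
with the dimensions of the intersections of their steps. This gives the
first inequality in
\[
\langle\F,\Xi\rangle_{\tau}\leq\langle h\,\Fi(\mu),\Xi\rangle_{\tau}
=(\mu,w_{0}\xi)\leq(\nu,w_{0}\xi)\leq\langle\F_{N},\Xi\rangle_{\tau}.
\]
The second is (\ref{eq:Dom}) for $z=-w_{0}\xi$. For the third, $\F_{N}$ and
$\Xi$ come from a common torus, so
$\langle\F_{N},\Xi\rangle_{\tau}=(\nu,w\xi)$ for some $w$ in the Weyl group,
and this is smallest for $w=w_{0}$. By Theorem~\ref{thm:Main},
$\F\in\mathbf{Adm}_{\varphi}(\mu)$.
\end{proof}

\end{document}
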